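\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathdots}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Per}{\mathcal P}
\newcommand{\e}{\mathsf e}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{Gauss sums, functional equations and periods for generic representations of finite general linear groups}
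\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Asai, Bump--Friedberg and exterior square gamma factors of every irreducible generic representation of a finite general linear group are explicit products of Gauss sums. Jo proved this for cuspidal representations. Beyond the cuspidal case the usual functional equation can fail. We find an exact functional equation that always holds, and determine when its extra terms vanish. From it we evaluate the Flicker--Rallis, Friedberg--Jacquet and Jacquet--Shalika periods of every Bessel function, and show that the Bessel function is always a test vector. The results hold over all finite fields.
\end{abstract}
\maketitle

\section{Introduction}

The constant in the functional equation of a Dirichlet $L$-function is a Gauss sum. Kondo \cite{Kon} found that the matrix Gauss sum attached to a representation of $\GL_n(\F_q)$ is a product of classical Gauss sums. One expects the same whenever a zeta integral has a finite analogue: its gamma factor should be Deligne's $\varepsilon_0$-factor.

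For Rankin--Selberg sums this is known for all generic representations, by work of Ye--Zelingher \cite{YZ21}, Soudry--Zelingher \cite{SZ} and Zelingher \cite{Zel}. For three other families the results in the literature concern cuspidal representations. Ye and Zelingher \cite{YZ20} defined the exterior square gamma factor. Jo \cite{Jo} defined the Asai and Bump--Friedberg gamma factors (for the former see also Chai \cite{Chai}). He expressed all three as products of Gauss sums \cite[Theorems 3.13 and 5.21]{Jo} and related them to period vectors \cite[Theorem 6.1]{Jo}. His proofs pass through level zero supercuspidal representations, and he raises the extension to generic representations as a problem. Over local fields the comparison with Artin factors has since been carried much further \cite{JLST,Rag,LBF}.

We solve the problem over finite fields. Let $\pi$ be an irreducible generic representation of $\GL_n(\F_q)$, or of $\GL_n(\F_{q^2})$ in the Asai case. Its parameter is a multiset $\Phi=\{\alpha_1,\dots,\alpha_n\}$ of multiplicative characters. We put
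\[
\As(\Phi)=\{\alpha_i\alpha_j^q\}_{i,j},\qquad \wedge^2(\Phi)=\{\alpha_i\alpha_j\}_{i<j},\qquad \BF(\Phi)=\Phi+\wedge^2(\Phi).
\]
For $r\in\{\As,\BF,\wedge^2\}$, let $o_r(\Phi)$ be the multiplicity of the trivial character in $r(\Phi)$. We define $\gamma(\pi,r,\psi)$ as the ratio of the dual sum to the original sum at the Bessel function and the standard test function. Any constant in a functional equation must equal this ratio, so for cuspidal $\pi$ it is the factor of \cite{Jo,YZ20}. Our results are as follows.

\begin{itemize}
\item \emph{Gauss sums} (Theorems \ref{thm-As}, \ref{thm-BF}, \ref{thm-ext}). Let $\varepsilon_0$ be the product of Gauss sums in \eqref{eps}, and let $\Delta\in\F_{q^2}^\times$ have trace zero. Then
\begin{gather*}
\gamma(\pi,\As,\psi)=(-1)^{\binom n2}\omega_\pi(\Delta)^{n-1}\varepsilon_0(\As(\Phi)),\\
\gamma(\pi,\BF,\psi)=\varepsilon_0(\Phi)\,\varepsilon_0(\wedge^2(\Phi)),\qquad
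\gamma(\pi,\wedge^2,\psi)=\varepsilon_0(\wedge^2(\Phi)).
\end{gather*}
In particular $|\gamma(\pi,r,\psi)|=q^{-o_r(\Phi)/2}$.
\item \emph{Functional equations} (Theorem \ref{thm-FE}, Corollary \ref{cor-FE}). The dual sum equals $\gamma(\pi,r,\psi)$ times the original sum, plus one explicit term for each non-empty distinguished part of $\Phi$. The equation without extra terms holds for all test data if and only if $o_r(\Phi)=0$.
\item \emph{Periods} (Theorems \ref{thm-per}, \ref{thm-vec}). The period of the Bessel function is a power of $q$ times the proportion of invertible elements in an explicit space of matrices with $q^{o_r(\Phi)}$ elements, where $r=\As$ or $\BF$. It is non-zero exactly when $\pi$ has a period vector. The Friedberg--Jacquet and Jacquet--Shalika periods of the Bessel function coincide.
\end{itemize}

Part of the last item is known. For Flicker--Rallis periods, the distinguished representations were classified by Gow \cite{Gow}, and the period of the Bessel function was computed in another form by Anandavardhanan and Matringe \cite{AM}. For odd $q$, the dimensions of the spaces of Friedberg--Jacquet vectors were found by Henderson \cite{Hen}. We have not found the values of the Friedberg--Jacquet and Jacquet--Shalika periods of non-cuspidal Bessel functions in the literature.

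The proofs use neither local fields nor the cuspidal case. We reduce the Asai and Bump--Friedberg factors to one sum over Hermitian matrices. This sum is a finite analogue of a local coefficient, and we factor it into rank one pieces as Shahidi does \cite{Sha}. Carrying this out with $\ell$-adic complexes lets us pass from principal series to all generic representations by twisting the Frobenius, an idea taken from Braverman and Kazhdan \cite{BK}. Related complexes describe Bessel functions of principal series in \cite{CGZ}. The exterior square factor then follows from a finite version of the passage between linear and Shalika periods of Friedberg and Jacquet \cite{FJ}. The functional equation rests on Fourier expansion along the mirabolic subgroup, as in \cite{BZ,Mat}. Taking norms in it gives a recursion for the periods, which we solve by counting matrices of given rank.

Section \ref{sec-Bessel} evaluates the Hermitian sum. Sections \ref{sec-As}, \ref{sec-BF} and \ref{sec-ext} treat the three gamma factors in turn. Section \ref{sec-per} contains the functional equations and the results on periods.

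\section{Bessel Functions and Gauss Sums}\label{sec-Bessel}

\subsection{Generic representations and epsilon factors}
Let $\F=\F_q$ and $\E=\F_{q^2}$, in any characteristic, and fix a non-trivial additive character $\psi$ of $\F$. Let $\K$ be $\F$ or $\E$, with $\bar x=x^q$ and $\Tr=\Tr_{\K/\F}$. Write $G_n=\GL_n(\K)$. Let $N=N_n$ be its upper unitriangular subgroup, $w_n$ the antidiagonal permutation matrix, $e_1,\dots,e_n$ the standard row vectors, and $P_n$ the stabilizer of $e_n$. The function
\[
\kappa(g)=(g^{-1})_{n,1}
\]
is left and right $N$-invariant. For a coordinate space $V$ over $\F$, let $\Sc(V)$ be the space of functions on $V$, and $\Sc_0(V)$ the subspace of those vanishing at $0$. Put $\hat\phi(y)=|V|^{-1/2}\sum_x\phi(x)\psi(x\,{}^ty)$, and let $\delta_x$ be the indicator function of $x$.

A non-trivial character $\psi_\K$ of $\K$ defines the character $u\mapsto\psi_\K(\sum u_{i,i+1})$ of $N$. An irreducible representation $(\pi,V_\pi)$ is \emph{generic} if it contains an eigenvector for this character, called a Whittaker vector. Such a vector is unique up to a scalar. Fix an invariant inner product and a unit Whittaker vector $v_0$, and put
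\[
W_{x,v}(g)=(\pi(g)x,v),\qquad W_x=W_{x,v_0},\qquad \B_\pi=W_{v_0}.
\]
The \emph{Bessel function} $\B_\pi$ satisfies \cite{Gel}
\begin{equation}\label{bessel}
\B_\pi(g)=|N|^{-1}\sum_{u\in N}\psi_\K(u)^{-1}\tr\pi(gu).
\end{equation}
It is supported on the double cosets $NdN$ of the \emph{relevant} matrices
\[
d=\begin{pmatrix}&&a_11_{n_1}\\&\iddots&\\a_k1_{n_k}&&\end{pmatrix},\qquad a_i\in\K^\times .
\]
We have $|NdN|=|\K|^{l(d)}|N|$, where $l(d)=\sum_{i<j}n_in_j$. In particular, $\B_\pi|_{P_n}$ is supported on $N$.

Let $\Omega$ be the direct limit of the character groups of the $\F_{q^e}^\times$ along the norm maps. A \emph{parameter} for $G_n$ is a multiset $\Phi$ of $n$ elements of $\Omega$ that is stable under $\alpha\mapsto\alpha^{|\K|}$. Each orbit in $\Phi$ defines a cuspidal representation by Green's parametrization. Let $\pi_\Phi$ be the generic constituent of the representation parabolically induced from these. We use the following standard facts; see \cite{Gre}, \cite{Gel} and \cite[Theorem 10.7]{DL}.
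\begin{enumerate}
\item[(G1)] The map $\Phi\mapsto\pi_\Phi$ is a bijection onto the classes of generic representations. The only generic constituent of the induced representation $\pi_{\Phi_1}\times\pi_{\Phi_2}$ is $\pi_{\Phi_1+\Phi_2}$, and it occurs once.
\item[(G2)] Let $\theta$ be a character of a maximal torus, and let $\Phi$ be the parameter formed by the conjugates of its components. The Deligne--Lusztig character $R^\theta$ contains $\pi_\Phi$ with multiplicity $\pm1$ and contains no other generic representation. The sign depends only on the torus.
\item[(G3)] If an orbit $O$ occurs $a_O$ times in $\Phi$ and $Q_O=|\K|^{|O|}$, then
\[
\dim\pi_\Phi=\frac{[G_n:N]}{|\K|^n\zeta(\Phi)},\qquad \zeta(\Phi)=\prod_O\prod_{i=1}^{a_O}(1-Q_O^{-i}).
\]
\end{enumerate}

For a character $\beta$ of $\F_{q^e}^\times$, put $\tau(\beta)=-\sum_{x\in\F_{q^e}^\times}\beta^{-1}(x)\psi(\Tr_{\F_{q^e}/\F}x)$. A finite multiset $\Psi$ in $\Omega$ that is stable under $q$-th powers is a sum of strings $\{\beta,\beta^q,\dots,\beta^{q^{e-1}}\}$ with $\beta$ as above. Define
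\begin{equation}\label{eps}
\varepsilon_0(\Psi)=(-q^{-1/2})^{|\Psi|}\prod_{\text{strings}}\tau(\beta).
\end{equation}
By the Hasse--Davenport relation this does not depend on the decomposition. It is Deligne's $\varepsilon_0$-factor of a tame representation with inertial characters $\Psi$ \cite[Theorem 2.4]{YZ21}. It is multiplicative in $\Psi$, and $|\varepsilon_0(r(\Phi))|=q^{-o_r(\Phi)/2}$.

\subsection{The Hermitian sum}
For the rest of this section take $\psi_\K=\psi\circ\Tr$. Let $r=\As$ if $\K=\E$, and $r=\BF$ if $\K=\F$. Thus $D=|r(\Phi)|$ is $n^2$ or $\binom{n+1}2$. When $\K=\F$, ``Hermitian'' means symmetric.

Let $J_n$ be the antidiagonal matrix with entry $(-1)^{i-1}$ in row $i$. Put
\[
g^*=J_n\,{}^t\bar g^{-1}J_n^{-1},\qquad f(u)=\Tr\sum u_{i,i+1}\quad(u\in N),\qquad \Y=\{Y\in G_n: YJ_n\text{ is Hermitian}\}.
\]
It is equivalent to ask that $J_nY$ be Hermitian. We have $f(u^*)=f(u)$. The set $\Y$ is stable under $Y\mapsto gY(g^*)^{-1}$, and $\kappa(\Y)\subset\F$.

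\begin{theorem}\label{thm-herm}
For every parameter $\Phi$,
\[
\Sigma(\Phi):=\sum_{Y\in\Y}\B_{\pi_\Phi}(Y)\psi(\kappa(Y))=(-1)^{D+\binom{n+1}2}q^{D/2}\varepsilon_0(r(\Phi)).
\]
\end{theorem}

For the proof we regard all these sets as varieties over $\F$ by restriction of scalars, and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $T$ be the diagonal torus of $G_n$ and $B^-=N^-T$ the lower Borel subgroup. Given morphisms $t:X\to T$ and $h:X\to\mathbb A^1$, write $[X,t,h]=Rt_!h^*\mathcal L_\psi$, where $\mathcal L_\psi$ is the Artin--Schreier sheaf. We use one vanishing principle:
\begin{enumerate}
\item[(V)] If $\mathbb G_a$ acts on a variety $X$ over $\overline\F$ and $h(b\cdot x)=h(x)+cb$ with $c\neq0$, then $R\Gamma_c(X,h^*\mathcal L_\psi)=0$.
\end{enumerate}
Indeed, $X$ is then isomorphic to $\mathbb G_a\times h^{-1}(0)$.

Let $\Y^\circ=\Y\cap N^-TN$. For $Y=u^-tu\in\Y^\circ$ put $t(Y)=t$ and $f(Y)=f(u)$. Let $S$ be the torus of Hermitian $n\times n$ matrices $b$ all of whose entries are invertible, with entrywise multiplication. Define
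\[
\varpi:S\to T,\quad \varpi(b)_i=\prod_jb_{ij}^{-1},\qquad\qquad s(b)=\sum_{i<j}\Tr b_{ij}+\sum_ib_{ii},
\]
and put $\mathcal H=[S,\varpi,s]$.

\begin{lemma}\label{lem-rank}
There is an isomorphism $[\Y^\circ,t,f+\kappa]\cong\mathcal H$ over $\F$.
\end{lemma}

\begin{proof}
Let $\mathbf G=\{g\in G_{2n}:g^*=g\}$, a symplectic or quasi-split unitary group. Identify its diagonal torus with $T$ by $t\mapsto\diag(t,t^*)$. Let $U$ and $U^-$ be its upper and lower unitriangular subgroups. On the big cell $\mathbf G^\circ=U^-TU$ put
\[
\mathbf t(u^-tu)=t,\qquad \mathbf f(u^-tu)=\Tr(u_{1,2}+\dots+u_{n-1,n})+u_{n,n+1}.
\]
Let $\K_i=\K$ for $i<n$ and $\K_n=\F$. Embed $\mathrm{SL}_2(\K_i)$ in $\mathbf G$ by placing $g$ in positions $i,i+1$ and, if $i<n$, placing $\bar g$ in positions $2n-i,2n-i+1$. Let $x_i(a)$, $y_i(a)$, $\lambda_i^\vee(a)$, $z_i(a)$ be the images of
\[
\sm{1&a\\0&1},\quad\sm{1&0\\a&1},\quad\sm{a&0\\0&1/a},\quad\sm{a&1\\-1&0}.
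\]
Let $s_i$ be the corresponding reflection, and define $\lambda_i$ by $tx_i(a)t^{-1}=x_i(\lambda_i(t)a)$. If $u^-\in U^-$ has $(i+1,i)$ entry $c$, then
\begin{equation}\label{shift}
z_i(a)u^-\in U^-z_i(a+c).
\end{equation}
Moreover $z_i(a)\in\mathbf G^\circ$ exactly when $a$ is invertible, and then $z_i(a)=y_i(-1/a)\lambda_i^\vee(a)x_i(1/a)$.

Consider the variety of pairs $(a,g)$ with $z_i(a)g\in\mathbf G^\circ$. Map it to $\mathbf G\times T$ by $(g,\mathbf t(z_i(a)g))$, and take the direct image with compact supports of the Artin--Schreier sheaf of $\mathbf f(z_i(a)g)$.

Suppose that $g\notin\mathbf G^\circ$ is a geometric point. By the Bruhat decomposition, some $U$-conjugate $x(b)$ of an absolute simple root subgroup satisfies $gx(b)g^{-1}\in U^-$. By \eqref{shift}, this subgroup acts on the variable $a$ by translations. The action preserves $\mathbf t$ and shifts $\mathbf f$ by a non-zero multiple of $b$. So the direct image vanishes over $g$, by (V).

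If $g=u^-tu\in\mathbf G^\circ$, use the coordinate $b=((a+c)\lambda_i(t))^{-1}$. It runs over the invertible elements, and
\[
\mathbf t(z_i(a)g)=\lambda_i^\vee(b)^{-1}s_i(\mathbf t(g)),\qquad \mathbf f(z_i(a)g)=\Tr_{\K_i/\F}b+\mathbf f(g).
\]

Now take a reduced word $s_{i_1}\cdots s_{i_l}$ for the Weyl element that exchanges the two blocks of size $n$, and put $z(\mathbf a)=z_{i_1}(a_1)\cdots z_{i_l}(a_l)$. Apply the last two paragraphs and base change to $a_1,\dots,a_l$ in turn. This gives
\[
\bigl[z^{-1}(\mathbf G^\circ),\mathbf t\circ z,\mathbf f\circ z\bigr]\cong\Bigl[\prod_k\K_{i_k}^\times,\ \prod_k\beta_k^\vee(b_k)^{-1},\ \sum_k\Tr_{\K_{i_k}/\F}b_k\Bigr],
\]
where $\beta_k^\vee=s_{i_1}\cdots s_{i_{k-1}}\lambda_{i_k}^\vee$. These are the coroots of the Siegel unipotent radical. Up to replacing $b$ by $\bar b$, they are given by $(t_i,t_j)=(b,\bar b)$ for $i<j$, and by $t_i=b$ with $b\in\F^\times$. Hence the right side is $\mathcal H$.

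On the left side, $z(0)=\sm{0&1_n\\(-1)^n1_n&0}$. Indeed, the word is also reduced in the symmetric group on $2n$ letters, and each of the first $n$ basis vectors changes sign at each of its $n$ moves. Since $z_i(a)=z_i(0)y_i(a)$, the map $z$ is an isomorphism onto the set of matrices
\[
z(0)\begin{pmatrix}1_n&0\\Y&1_n\end{pmatrix}=\begin{pmatrix}Y&1_n\\(-1)^n1_n&0\end{pmatrix},\qquad YJ_n\text{ Hermitian}.
\]
For invertible $Y$ this matrix lies in $U^-\diag(Y,Y^*)\sm{1_n&Y^{-1}\\0&1_n}$. So it belongs to $\mathbf G^\circ$ exactly when $Y\in\Y^\circ$, and then $\mathbf t=t(Y)$ and $\mathbf f=f(Y)+\kappa(Y)$.
\end{proof}

Let $X$ be the variety of triples $(Y,u,B^-x)\in\Y\times N\times B^-\backslash G_n$ with $xYux^{-1}\in B^-$. Map it to $T$ by the diagonal part $t$ of $xYux^{-1}$, and put $\mathcal K=[X,t,\kappa(Y)-f(u)]$.

\begin{lemma}\label{lem-K}
There is an isomorphism $\mathcal K\cong\mathcal H(-\dim N)[-2\dim N]$ over $\F$.
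\end{lemma}

\begin{proof}
If $x\notin B^-N$, some $N$-conjugate of an absolute simple root subgroup lies in $x^{-1}N^-x$. Right multiplication of $u$ by this subgroup preserves $Y$, $x$ and $t$. By (V), this part of $X$ contributes nothing.

On the open part we may take $x\in N$. Put $Y'=xY(x^*)^{-1}$ and $u'=x^*ux^{-1}$, so that $\kappa(Y')=\kappa(Y)$ and $f(u')=f(u)$. The condition becomes $Y'u'\in B^-$. It says that $Y'\in\Y^\circ$ and that $u'^{-1}$ is the $N$-component of $Y'$. The open part is therefore $N\times\Y^\circ$, with the maps $t(Y')$ and $f(Y')+\kappa(Y')$. Now apply Lemma \ref{lem-rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-herm}]
Let $\mathsf W$ be the absolute Weyl group of $G_n$. For $w\in\mathsf W$, let $T_w$ be $T$ with its Frobenius twisted by $w$. Let $\mathcal C$ be the direct image of the constant sheaf under the Grothendieck--Springer map
\[
\{(g,B^-x):xgx^{-1}\in B^-\}\longrightarrow G_n\times T .
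\]
Up to a shift, $\mathcal C$ is the intersection complex of $G_n\times_{T/\mathsf W}T$. It thus has a canonical Frobenius structure on $G_n\times T_w$, extending that of the constant sheaf on the regular semisimple locus. We use the theorem of Lusztig \cite{Lus} and Shoji \cite{Sho} (see also \cite[\S5.2]{LL}), valid for all $q$: for each character $\theta$ of $T_w(\F)$ and each rational point $g$ of $G_n$,
\[
\sum_{t\in T_w(\F)}\theta(t)\tr(\mathrm{Fr},\mathcal C_{(g,t)})=R^\theta_{T_w}(g).
\]
The complex $\mathcal K$ is obtained from $\mathcal C$ by pulling back along $(Y,u)\mapsto Yu$, tensoring with an Artin--Schreier sheaf, and pushing forward to $T$. It therefore inherits a Frobenius structure on $T_w$. By \eqref{bessel} and (G2), the sum of its trace function against $\theta$ is $\pm|N|\Sigma(\Phi)$. Here $\Phi$ is the parameter of $\theta$, and the sign depends only on $w$.

The complex $\mathcal H$ also has a Frobenius structure on $T_w$. Over $\overline\F$, the coordinates of $S$ are the $b_{ij}$ with $i\le j$ if $\K=\F$. If $\K=\E$ they are all the $b_{ij}$, and $\varpi^{-1}$ records the row and column products. In both cases $s$ is the sum of the coordinates, $\mathsf W$ permutes the coordinates, and $\varpi$ is equivariant. Hence the twisted form $S_w(\F)$ is a product of groups $\F_{q^e}^\times$, and the strings of the components of $(\theta\circ\varpi)^{-1}$ add up to $r(\Phi)$. The sum of the trace function of $\mathcal H$ against $\theta$ is thus
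\[
\sum_{b\in S_w(\F)}\theta(\varpi(b))\psi(s(b))=\pm q^{D/2}\varepsilon_0(r(\Phi)),
\]
again with a sign depending only on $w$.

By Lemma \ref{lem-K}, the two Frobenius structures differ by an automorphism $\varphi$ of $\mathcal H$ over $\overline\F$. For each Kummer sheaf $\mathcal L$ on $T_{\overline\F}$, the total cohomology $H_c^*(T_{\overline\F},\mathcal H\otimes\mathcal L)$ is a line, by the K\"unneth formula on $S$. We claim that $\varphi$ acts on all these lines by the same scalar.

The endomorphism algebra of $\mathcal H$ is finite dimensional, so $\mathcal H=\bigoplus_c\mathcal H_c$ with $\varphi-c$ nilpotent on $\mathcal H_c$. For each $\mathcal L$, exactly one $\mathcal H_c\otimes\mathcal L$ has non-zero cohomology, and it is the one with non-zero Euler characteristic. That Euler characteristic does not depend on $\mathcal L$. To see this, twist in one coordinate at a time, push forward to $\mathbb G_m$, and use the Grothendieck--Ogg--Shafarevich formula. The claim follows.

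The trace formula now gives $\Sigma(\Phi)=c_w\,\varepsilon_0(r(\Phi))$ for all characters $\theta$ of $T_w(\F)$, with $c_w$ independent of $\theta$. The trivial character has parameter $\Phi_0=\{1,\dots,1\}$ for every $w$, and $\varepsilon_0(r(\Phi_0))=(-q^{-1/2})^D\ne0$. So $c_w$ is independent of $w$. For $w=1$, Lemma \ref{lem-K} holds over $\F$ and gives
\[
\Sigma(\Phi_0)=\sum_{b\in S(\F)}\psi(s(b))=(-1)^{\binom{n+1}2}.
\]
This determines the constant. Every parameter comes from some pair $(w,\theta)$.
\end{proof}

\subsection{The contribution of a relevant cell}

\begin{lemma}\label{lem-cell}
Let $d$ be relevant. The part of $\Sigma(\Phi)$ coming from $NdN$ is $q^{A(d)}\B_{\pi_\Phi}(d)\psi(\kappa(d))$ in the following two cases, and is zero otherwise:
\begin{enumerate}
\item $\K=\E$ and $\bar a_i=(-1)^{n_i-1}a_i$ for all $i$; here $A(d)=l(d)+\binom n2$.
\item $\K=\F$ and all $n_i$ are odd; here $A(d)=l(d)+\sum_i(n_i^2-1)/4$.
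\end{enumerate}
\end{lemma}

\begin{proof}
For $x,u\in N$ we have $xdu\in\Y$ if and only if $dux^*\in\Y$. The coefficient to be computed is therefore
\[
|\K|^{l(d)}\sum_{u\in N,\ du\in\Y}\psi(f(u)).
\]
The matrix $J_nd$ is block diagonal with blocks $\pm a_iJ_{n_i}$. If $J_ndu$ is Hermitian, then $u$ is block diagonal too, and the sum factors over the blocks.

Consider a block $aJ_ku$ with $u\in N_k$. It vanishes above the antidiagonal, has antidiagonal entries $(-1)^{i-1}a$, and has arbitrary entries below. If it is Hermitian, then $\bar a=(-1)^{k-1}a$ and $u_{j,j+1}=-\bar u_{k-j,k-j+1}$ for all $j$. This forces $f(u)=0$, unless $\K=\F$ and $k$ is even. That exception requires characteristic $2$. In it $f(u)$ is the free entry $u_{k/2,k/2+1}$, and the sum vanishes.

Otherwise we count the Hermitian fillings below the antidiagonal. There are $q^{\binom k2}$ if $\K=\E$, and $q^{(k^2-1)/4}$ if $\K=\F$ and $k$ is odd. Finally, $l(d)+\sum_i\binom{n_i}2=\binom n2$.
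\end{proof}

\section{The Asai Gamma Factor}\label{sec-As}

\subsection{The Flicker sum}
Let $\K=\E$, let $\Delta\in\E^\times$ have trace zero, and take $\psi_\K(x)=\psi(\Tr\Delta x)$. Put $H=H_n=\GL_n(\F)$, $N_H=N\cap H$, $V_n=\F^n$ and $\mu_n=\dim V_n$. For $W=W_x$ and $\phi\in\Sc(V_n)$, the \emph{Flicker sum} and its dual are
\begin{equation}\label{Z}
Z(W,\phi)=\sum_{h\in N_H\backslash H}W(h)\phi(e_nh),\qquad
\check Z(W,\phi)=\sum_{h\in N_H\backslash H}W(w_n\,{}^th^{-1})\hat\phi(e_nh).
\end{equation}
We have $Z(\B_\pi,\delta_{e_n})=1$, and we define $\gamma(\pi,\As,\psi)=\check Z(\B_\pi,\delta_{e_n})$. The substitution $h\mapsto w_n\,{}^th^{-1}$ gives
\begin{equation}\label{gamma}
\check Z(W,\delta_{e_n})=q^{-\mu_n/2}\sum_{h\in N_H\backslash w_nH}W(h)\psi(\kappa(h)).
\end{equation}

\subsection{The Asai gamma factor and the Gauss sum}

\begin{theorem}[Gauss sum]\label{thm-As}
For every generic representation $\pi=\pi_\Phi$ of $\GL_n(\E)$, with central character $\omega_\pi$,
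\[
\gamma(\pi,\As,\psi)=(-1)^{\binom n2}\omega_\pi(\Delta)^{n-1}\varepsilon_0(\As(\Phi)).
\]
\end{theorem}

\begin{proof}
By \eqref{gamma} and the Bruhat decomposition of $H$,
\[
\gamma(\pi,\As,\psi)=q^{-n/2}\sum_{d\in H\text{ relevant}}q^{l(d)}\B_\pi(d)\psi(\kappa(d)).
\]
Let $\B'_\pi$ be the Bessel function for $\psi\circ\Tr$, and put $t_\Delta=\diag(\Delta^{n-1},\dots,\Delta,1)$. Then $\B_\pi(g)=\B'_\pi(t_\Delta gt_\Delta^{-1})$. Set $d'=\Delta^{1-n}t_\Delta dt_\Delta^{-1}$. This multiplies $a_i$ by a power of $\Delta$ whose exponent has the parity of $n_i-1$. Since $\bar\Delta=-\Delta$, the map $d\mapsto d'$ is a bijection onto the matrices of Lemma \ref{lem-cell}(1). Also $\kappa(d')=\kappa(d)$ and $\B_\pi(d)=\omega_\pi(\Delta)^{n-1}\B'_\pi(d')$. Hence
\[
\gamma(\pi,\As,\psi)=\omega_\pi(\Delta)^{n-1}q^{-n^2/2}\,\Sigma(\Phi),
\]
and Theorem \ref{thm-herm} applies.
\end{proof}

\section{The Bump--Friedberg Gamma Factor}\label{sec-BF}

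\subsection{The Bump--Friedberg sum}
Now let $\K=\F$ and $\psi_\K=\psi$. Put
\[
H=H_n=\{h\in G_n:h_{ab}=0\text{ unless }a\equiv b\bmod 2\}\cong G_{\lceil n/2\rceil}\times G_{\lfloor n/2\rfloor}.
\]
Let $V_n$ be the span of $e_n,e_{n-2},\dots$, so that $\mu_n=\dim V_n=\lceil n/2\rceil$. Again $\psi_\K$ is trivial on $N_H=N\cap H$. With these data, \eqref{Z} defines the \emph{Bump--Friedberg sum} and its dual, and \eqref{gamma} remains valid. We have $Z(\B_\pi,\delta_{e_n})=1$, and we put $\gamma(\pi,\BF,\psi)=\check Z(\B_\pi,\delta_{e_n})$.

\subsection{The Bump--Friedberg gamma factor and the Gauss sum}

\begin{theorem}[Gauss sum]\label{thm-BF}
For every generic representation $\pi=\pi_\Phi$ of $\GL_n(\F)$,
\[
\gamma(\pi,\BF,\psi)=\varepsilon_0(\Phi)\,\varepsilon_0(\wedge^2(\Phi)).
\]
\end{theorem}

\begin{proof}
The coset $w_nH$ is the disjoint union of the sets $N_HdN_H$ over its monomial matrices $d$. Each such set consists of $q^{l_H(d)}$ cosets of $N_H$, where $l_H(d)$ counts the inversions of $d$ between columns of equal parity. A relevant $d$ lies in $w_nH$ exactly when all $n_i$ are odd. In that case
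\[
l_H(d)=\Bigl\lfloor\frac{(n-1)^2}4\Bigr\rfloor-\sum_i\frac{(n_i-1)^2}4=l(d)+\sum_i\frac{n_i^2-1}4-\Bigl\lfloor\frac{n^2}4\Bigr\rfloor .
\]
By \eqref{gamma} and Lemma \ref{lem-cell}(2), $\gamma(\pi,\BF,\psi)=q^{-\mu_n/2-\lfloor n^2/4\rfloor}\Sigma(\Phi)$. The exponent equals $-n(n+1)/4$, so Theorem \ref{thm-herm} gives the result.
\end{proof}

\section{The Exterior Square Gamma Factor}\label{sec-ext}

\subsection{The Jacquet--Shalika sum}
Keep the notation of Section \ref{sec-BF}, and put $m=\lfloor n/2\rfloor$ and $\nu=|N_m|$. In this section, block matrices refer to the index sets $\{1,3,\dots,2m-1\}$, $\{2,4,\dots,2m\}$ and, for odd $n$, $\{n\}$. Let $[a,g]$ be the block diagonal matrix with blocks $a,g\in G_m$ (and $1$). Let $u(X)$, $u'(Y)$, $u''(Z)$ be the unipotent matrices with $X$, $Y$, $Z$ in the blocks $(1,2)$, $(1,3)$, $(3,2)$ respectively. Let $c$ be the permutation matrix with $c\,{}^te_i={}^te_{i+1}$, indices taken modulo $n$.

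Let $\phi\in\Sc(\F^m)$. Below, $g$ runs over $N_m\backslash G_m$, $X$ over the $m\times m$ matrices modulo upper triangular ones, and $Z$ over $\F^m$. For $n=2m$, the \emph{Jacquet--Shalika sum} and its dual are
\begin{align*}
J(W,\phi)&=\sum_{g,X}W(u(X)[g,g])\,\psi(-\tr X)\,\phi(e_mg),\\
\check J(W,\phi)&=\sum_{g,X}W(u(X)[g,g])\,\psi(-\tr X)\,\hat\phi(e_1\,{}^tg^{-1}).
\end{align*}
For $n=2m+1$ they are
\begin{align*}
J(W,\phi)&=\sum_{g,X,Z}W(u(X)[g,g]u''(Z))\,\psi(-\tr X)\,\phi(Z),\\
\check J(W,\phi)&=\sum_{g,X,Z}W(c\,u(X)[g,g]u'({}^tZ))\,\psi(-\tr X)\,\hat\phi(Z).
\end{align*}
Let $\phi^\circ=\delta_{e_m}$ for even $n$ and $\phi^\circ=\delta_0$ for odd $n$. We define $\gamma(\pi,\wedge^2,\psi)=\check J(\B_\pi,\phi^\circ)$.

Let $u(X)$ and $[g,g]$ send $\phi$ to $\psi(-\tr X)\phi$ and $\phi(\,\cdot\,g)$. For odd $n$, let $u'(Y)$ and $u''(Z)$ send $\phi$ to $\psi(\,\cdot\,Y)\phi$ and $\phi(\,\cdot+Z)$. Then $J$ and $\check J$ are invariant when these elements act simultaneously on $\phi$ and, by right translation, on $W$. This follows by changing variables and using $u'(Y)u''(Z)=u(YZ)u''(Z)u'(Y)$.

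\begin{remark}
These are the sums of \cite{Jo,YZ20}, with $W$ translated by a fixed permutation matrix. The odd dual sum is printed in \cite{Jo} with $-{}^tZ$. With the present Fourier transform, invariance requires $+{}^tZ$. The gamma factor is unaffected, since $\hat\delta_0$ is constant.
\end{remark}

Let $\e$ be the orthogonal projection of $V_\pi$ onto the vectors on which every $u(X)$ acts by $\psi(\tr X)$. It commutes with $[g,g]$, $u'(Y)$ and $u''(Z)$, and
\begin{equation}\label{orth}
\e\,\pi([a,g])\,\e=0\qquad(a\neq g).
\end{equation}
Call a vector \emph{admissible} if it is fixed by $[N_m,N_m]$ and $u(X)$ acts on it by $\psi(\tr X)$ for upper triangular $X$. The vector $v_0$ is admissible. For odd $n$, so is $v_0'=\pi(c^{-1})v_0$; moreover $v_0$ is fixed by all $u'(Y)$ and $v_0'$ by all $u''(Z)$. For even $n$ we put $v_0'=v_0$.

Every admissible $v$ satisfies
\begin{equation}\label{exchange}
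v=\sum_{a\in N_m}\pi([a,1])\,\e v .
\end{equation}
Indeed, the operators $\pi([a,1])\e\pi([a,1])^{-1}$ project onto the eigenspaces of the characters $\psi(\tr a^{-1}X)$. These are exactly the characters that agree with $\psi(\tr X)$ on upper triangular $X$. Thus, in a sum whose other terms are invariant under $[N_m,1]$ on the appropriate side, $v$ may be replaced by $\nu\,\e v$.

Put $\xi=\e v_0$ and $\xi'=\e v_0'$. Summation over $X$ produces the operator $\nu\e$, so
\begin{equation}\label{gext}
\gamma(\pi,\wedge^2,\psi)=\begin{cases}
q^{-m/2}\sum_{g\in G_m}(\pi([g,g])\xi,\xi')\,\psi((g^{-1})_{m,1}),&n=2m,\\[3pt]
q^{m/2}\sum_{g\in G_m}(\pi([g,g])\xi,\xi'),&n=2m+1.
\end{cases}
\end{equation}
In the same way, \eqref{orth} and \eqref{exchange} give $J(\B_\pi,\phi^\circ)=\nu^{-2}\sum_{[a,g]\in P_n}\B_\pi([a,g])=1$. For even $n$ they also give
\begin{equation}\label{shalika}
J(\B_\pi,\mathbf 1)=\sum_{g\in G_m}(\pi([g,g])\xi,\xi)=\sum_{h\in N_H\backslash H}\B_\pi(h).
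\end{equation}

\subsection{The exterior square gamma factor and the Gauss sum}

\begin{proposition}\label{prop-fact}
For every generic $\pi=\pi_\Phi$, we have $\gamma(\pi,\BF,\psi)=\varepsilon_0(\Phi)\,\gamma(\pi,\wedge^2,\psi)$.
\end{proposition}

\begin{proof}
Kondo's theorem \cite{Kon} states that $\sum_{k\in G_n}\psi(\tr k)\pi(k^{-1})$ is the scalar $q^{n^2/2}\varepsilon_0(\Phi)$. For $\xi_g=\pi([g,g])\xi$ this gives
\[
q^{n^2/2}\varepsilon_0(\Phi)(\xi_g,\xi')=\sum_{k\in G_n}\psi(\tr k)(\pi(k^{-1})\xi_g,\xi').
\]
The substitutions $k\mapsto ku(X)$, $k\mapsto ku''(Z)$ and $k\mapsto u'(Y)k$ preserve the blocks $k_{21}$, $k_{23}$, $k_{31}$. They multiply the summand by $\psi(\tr((k_{21}-1)X))$, $\psi(Zk_{23})$ and $\psi(k_{31}Y)$ respectively. So only the $k$ with $k_{21}=1_m$, $k_{23}=0$ and $k_{31}=0$ contribute. These are uniquely of the form
\[
k=u(X)\,k_0\,u(X'),\qquad k_0=\begin{pmatrix}0&*&*\\1_m&0&0\\0&*&t\end{pmatrix},
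\]
and $\tr k=\tr X+\tr X'+t$. For even $n$ the third row and column are absent, and we put $t=0$. The summand does not depend on $X$ or $X'$. Hence
\begin{equation}\label{kondo}
\sum_{k_0}\psi(t)(\pi(k_0^{-1})\xi_g,\xi')=q^{n^2/2-2m^2}\varepsilon_0(\Phi)(\xi_g,\xi').
\end{equation}

Let $n=2m$. Each element of $w_nH$ is uniquely $h=k_0^{-1}[g,g]$, with $\kappa(h)=(g^{-1})_{m,1}$, and $|N_H|=\nu^2$. Use \eqref{exchange} on both vectors in the matrix coefficient $\B_\pi$ in \eqref{gamma}. This gives
\[
\gamma(\pi,\BF,\psi)=q^{-m/2}\sum_{g,k_0}\psi((g^{-1})_{m,1})(\pi(k_0^{-1})\xi_g,\xi').
\]
Let $n=2m+1$. Each element of $w_nH=H$ is uniquely $h=c\,k_0^{-1}[g,g]$, with $\kappa(h)=t$, and $|N_H|=\nu^2q^m$. The same argument gives
\[
\gamma(\pi,\BF,\psi)=q^{-(m+1)/2-m}\sum_{g,k_0}\psi(t)(\pi(k_0^{-1})\xi_g,\xi').
\]
In both cases, insert \eqref{kondo} and compare with \eqref{gext}.
\end{proof}

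Since $\varepsilon_0(\Phi)\ne0$, Theorem \ref{thm-BF} yields the third product formula.

\begin{theorem}[Gauss sum]\label{thm-ext}
For every generic representation $\pi=\pi_\Phi$ of $\GL_n(\F)$,
\[
\gamma(\pi,\wedge^2,\psi)=\varepsilon_0(\wedge^2(\Phi)).
\]
\end{theorem}

For cuspidal $\pi$, our three formulas agree with \cite[Propositions 3.12 and 5.20]{Jo}.

\section{Period Vectors and Distinction}\label{sec-per}

We now treat the three families together. For $r=\wedge^2$ we write $Z,\check Z$ for $J,\check J$, and take $H_n$, $V_n$, $\mu_n$ as in Section \ref{sec-BF}. For the other $r$ we put $\phi^\circ=\delta_{e_n}$. Let $\Sc_*$ be the span of the translates of $\phi^\circ$. It is $\Sc$ if $r=\wedge^2$ and $n$ is odd, and it is $\Sc_0$ otherwise. Block matrices refer again to the usual order of the indices, and $G_j$ is embedded in the upper left corner of $G_n$.

Put $P_H=P_n\cap H$, and let $\mathsf P$ and $\mathsf P_j$ be the operators of averaging over $P_H$ and $H_j$. The group $H_j$ is transitive on $V_j\setminus\{0\}$, and $e_j$ has stabilizer $P_j\cap H$. Hence
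\[
\iota_j:=[H_j:N_j\cap H_j]=\prod_{i=1}^j(q^{\mu_i}-1),\qquad [P_H:N_H]=\iota_{n-1}.
\]
The period of the Bessel function is
\begin{equation}\label{period}
\Per(\Phi)=\sum_{h\in N_H\backslash H}\B_{\pi_\Phi}(h)=\iota_n\|\mathsf P_nv_0\|^2,\qquad \Per(\emptyset)=1 .
\end{equation}

\subsection{The modified functional equation}
Let $\pi=\pi_\Phi$ and $0\le j<n$. Let $Q_j$ be the standard parabolic subgroup of type $(j,n-j)$, let $R_j$ be its unipotent radical, and let $\mathsf R_j$ be the projection onto $V_\pi^{R_j}$. Put $w^{(j)}=\sm{0&1_j\\1_{n-j}&0}$.

By (G1) and Frobenius reciprocity, the generic constituents of $V_\pi^{R_j}$ as a representation of $G_j\times G_{n-j}$ are the $\pi_\Psi\boxtimes\pi_{\Phi-\Psi}$. Here $\Psi$ runs over the parameters of size $j$ contained in $\Phi$, and each occurs once. The vector $\mathsf R_j\pi(w^{(j)})v_0$ transforms by the Whittaker character of $N_j\times N_{n-j}$, so it decomposes accordingly:
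\[
|R_j|^{1/2}\,\mathsf R_j\pi(w^{(j)})v_0=\sum_{|\Psi|=j}\tilde v_\Psi .
\]
If $r=\BF$ and $j$ is even, put $\sigma_j=\diag(w_2,\dots,w_2)\in G_j$. Otherwise put $\sigma_j=1$. Define
\[
v_\Psi=\pi(\sigma_j)\tilde v_\Psi .
\]
Then $v_\emptyset=v_0$, and each $v_\Psi$ is fixed by $N_H$. If $r=\wedge^2$ and $j$ is even, $v_\Psi$ is admissible. So in the theorem below the sums $Z(W_{x,v_\Psi},\phi)$ make sense, and they have the same invariance in $(x,\phi)$ as $Z(W_x,\phi)$.

\begin{lemma}\label{lem-norm}
We have $\displaystyle \iota_j\|\mathsf P_jv_\Psi\|^2=\Per(\Psi)\,\frac{\zeta(\Phi)}{\zeta(\Psi)\zeta(\Phi-\Psi)}$.
\end{lemma}

\begin{proof}
Since $\sigma_j$ normalizes $H_j$, the left side is $\Per(\Psi)\|\tilde v_\Psi\|^2$ by \eqref{period}. Put $\rho=\pi_\Psi\boxtimes\pi_{\Phi-\Psi}$. Embed $\pi$ isometrically in $I=\operatorname{Ind}_{Q_j}^{G_n}\rho$, with $\|x\|^2=\sum_{g\in Q_j\backslash G_n}\|x(g)\|^2$. Let $E:V_\pi\to V_\rho$ be evaluation at $1$.

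By Schur's lemma, $E^*E$ is a scalar $\lambda$ times the projection onto the copy of $\rho$ in $V_\pi^{R_j}$. Taking traces in $\sum_{g\in Q_j\backslash G_n}\pi(g)^{-1}E^*E\pi(g)=1$ gives $\lambda=\dim\pi/\dim I$. The function $v_0$ is supported on the $|R_j|$ cosets in $Q_jw^{(j)}N$, and has constant norm there. Thus $\|E\pi(w^{(j)})v_0\|^2=|R_j|^{-1}$, and $\|\tilde v_\Psi\|^2=\lambda^{-1}$. Now use (G3).
\end{proof}

\begin{theorem}[The modified functional equation]\label{thm-FE}
Let $\pi=\pi_\Phi$ be generic and $r\in\{\As,\BF,\wedge^2\}$. For all $x\in V_\pi$ and $\phi\in\Sc_*$,
\[
\check Z(W_x,\phi)=\sum_{\Psi\subsetneq\Phi}q^{-\mu_{|\Psi|}/2}\,\gamma(\pi_{\Phi-\Psi},r,\psi)\,Z(W_{x,v_\Psi},\phi).
\]
The sum is over the parameters $\Psi\subsetneq\Phi$, of even size if $r=\wedge^2$. The term $\Psi=\emptyset$ is $\gamma(\pi,r,\psi)Z(W_x,\phi)$. When $\Sc_*=\Sc_0$, the equation extends to all $\phi\in\Sc$ after adding the period term $\phi(0)\check Z(W_x,\delta_0)$ on the right.
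\end{theorem}

\begin{proof}
The last assertion is immediate, since $Z(\,\cdot\,,\delta_0)=0$. By invariance we may assume $\phi=\phi^\circ$.

\emph{Step 1: a common form.} Define a set $C_n$, a function $f_n$ and a number $b_n$ by the following table.
\[
\begin{array}{|c|c|c|c|}\hline
r&C_n&f_n(h)&b_n\\\hline\hline
\As&H_n&h_{n,1}&q^{-n/2}\\\hline
\BF&w_nH_n&h_{n,1}&q^{-\mu_n/2}\\\hline
\wedge^2,\ n\text{ even}&H_n&h_{n,2}&q^{-n/4}\\\hline
\wedge^2,\ n\text{ odd}&P_H\,c^{-1}&0&q^{(n-1)/4}\\\hline
\end{array}
\]
Put
\[
y=\frac{b_n}{|N_H|}\sum_{h\in C_n}\psi(-f_n(h))\pi(h)v_0,\qquad L_v(x)=\iota_{n-1}(x,\mathsf Pv).
\]
The vector $y$ is fixed by $P_H$. For $r=\As$ or $\BF$, \eqref{Z} and \eqref{gamma} give $Z(W_{x,v},\phi^\circ)=L_v(x)$ and $\check Z(W_x,\phi^\circ)=(x,y)$. For $r=\wedge^2$ and $v$ admissible and $N_H$-fixed, we have
\begin{equation}\label{transfer}
J(W_{x,v},\phi^\circ)=\nu L_v(\e x),\qquad \check J(W_x,\phi^\circ)=\nu\,(\e x,y).
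\end{equation}
To see this, expand the right sides as sums over $[a,g]$, or over $[a,g]u'(Y)$ for odd $n$. By \eqref{exchange}, replace $v$ and $v_0'$ by $\nu\e v$ and $\nu\e v_0'$. By \eqref{orth}, only the terms with $a=g$ remain, and they form the left sides. By \eqref{exchange} also $\nu(\e v_0,y)=(v_0,y)$. Hence in all cases
\begin{equation}\label{gbar}
\overline{\gamma(\pi,r,\psi)}=(y,v_0)=\frac{b_n}{|N_H|}\sum_{h\in C_n}\psi(-f_n(h))\B_\pi(h).
\end{equation}
It now suffices to prove that
\begin{equation}\label{yexp}
y=\iota_{n-1}\sum_{\Psi\subsetneq\Phi}q^{-\mu_{|\Psi|}/2}\,\overline{\gamma(\pi_{\Phi-\Psi},r,\psi)}\ \mathsf Pv_\Psi .
\end{equation}

\emph{Step 2: Fourier expansion.} Let $U_j\cong\K^{j-1}$ be the unipotent radical of $P_j$. For $1\le j\le n$, let $y_j$ be the projection of $y$ to the $\psi_\K$-eigenspace of $U_{j+1}\cdots U_n$. It is fixed by $P_j\cap H$. For $0\le j<n$, let $\mathsf E_j$ be $\mathsf R_j$ followed by the projection onto the Whittaker vectors of the lower right block $G_{n-j}$. Then $y_n=y$ and $y_1=\mathsf E_0y$.

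The characters of $U_{j+1}$ that are trivial on $U_{j+1}\cap H$ are $u\mapsto\psi_\K(au)$ with $a\in V_j$. Decomposing $y_{j+1}$ under $U_{j+1}$ therefore gives an orthogonal sum
\[
y_{j+1}=\mathsf E_jy+\sum_{h\in H_j/(P_j\cap H)}\pi(h)y_j\qquad(1\le j<n).
\]
Applying $\mathsf P$, or taking norms, and iterating, we get
\begin{equation}\label{fourier}
y=\sum_{j=0}^{n-1}\frac{\iota_{n-1}}{\iota_j}\,\mathsf P\mathsf E_jy,\qquad \|y\|^2=\sum_{j=0}^{n-1}\frac{\iota_{n-1}}{\iota_j}\,\|\mathsf E_jy\|^2 .
\end{equation}
This step applies to any $P_H$-fixed vector in any representation of $G_n$.

\emph{Step 3: the Fourier coefficients.} If $h\notin Q_jw^{(j)}N$, then $\psi_\K$ is non-trivial on $N\cap h^{-1}R_jh$, so $\mathsf R_j\pi(h)v_0=0$. The remaining $h$ are those whose lower left block $h_2$ of size $n-j$ is invertible. They factor uniquely as
\[
h=\begin{pmatrix}A&B\\h_2&B'\end{pmatrix}=\underbrace{\begin{pmatrix}1&Ah_2^{-1}\\0&1\end{pmatrix}}_{u_1\in R_j}\begin{pmatrix}h_1&0\\0&h_2\end{pmatrix}w^{(j)}\underbrace{\begin{pmatrix}1&h_2^{-1}B'\\0&1\end{pmatrix}}_{u_2\in R_{n-j}},\qquad h_1=B-Ah_2^{-1}B' .
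\]

In the first line of the table, $h\in C_n$ means that all factors have entries in $\F$. In the other three lines, give row $a$ the parity of $a$. Give column $b$ the parity of $b+n+1$, of $b$, and of $\max(b-1,1)$ respectively. Then $C_n$ consists of the invertible matrices whose non-zero entries join rows and columns of equal parity. In the fourth line, the last row must also equal $e_1$. The parity condition passes to products and inverses of blocks.

If $r=\wedge^2$ and $j$ is odd, $h_2$ has different numbers of odd rows and odd columns. It is then singular, and $\mathsf E_jy=0$. In all other cases, $h\in C_n$ if and only if
\[
u_1\in R_j\cap H,\qquad h_1\in H_j\sigma_j,\qquad h_2\in C_{n-j},\qquad u_2\in R'.
\]
Here $R'=R_{n-j}\cap H$, except that in the fourth line the first row of $h_2^{-1}B'$ must also vanish. In the four lines of the table, $\log_q|R'|$ is respectively
\[
j(n-j),\qquad \lfloor j(n-j)/2\rfloor,\qquad j(n-j)/2,\qquad j(n-j-1)/2 .
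\]
In each case, therefore, $(b_n/b_{n-j})|R'|=q^{-\mu_j/2}|R_j|^{1/2}$.

Now $f_n(h)=f_{n-j}(h_2)$, the element $u_2$ fixes $v_0$, and $\mathsf E_j\pi(u_1)=\mathsf E_j$. The operator $\mathsf E_j\pi(\diag(1_j,h_2))$ multiplies $\tilde v_\Psi$ by $\B_{\pi_{\Phi-\Psi}}(h_2)$. Sum over $h_2$ using \eqref{gbar} for $\pi_{\Phi-\Psi}$, and note that $|N_H|=|R_j\cap H|\,|N_j\cap H_j|\,|N_{n-j}\cap H_{n-j}|$. We obtain
\begin{equation}\label{coef}
\mathsf E_jy=\iota_j\,q^{-\mu_j/2}\sum_{|\Psi|=j}\overline{\gamma(\pi_{\Phi-\Psi},r,\psi)}\ \mathsf P_jv_\Psi .
\end{equation}
Since $\mathsf P\mathsf P_j=\mathsf P$, substituting this in \eqref{fourier} gives \eqref{yexp}.
\end{proof}

\subsection{The period of the Bessel function}
In this subsection $r$ is $\As$ or $\BF$. By \eqref{shalika}, the second case also covers the Jacquet--Shalika period. For an orbit $O$, put $O^*=\{\alpha^{-q}:\alpha\in O\}$ if $\K=\E$, and $O^*=\{\alpha^{-1}:\alpha\in O\}$ if $\K=\F$. For odd $q$, let $\eta\in\Omega$ be the character of order $2$.

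Call a parameter \emph{distinguished} if $O$ and $O^*$ have the same multiplicity for every $O$ and, when $\K=\F$ and $q$ is odd, the multiplicity of $\eta$ is even.

Let $a$ and $b$ be the multiplicities of $O$ and $O^*$ in $\Phi$, and put $Q=Q_O$. To each unordered pair $\{O,O^*\}$ we attach a space of matrices over $\F_Q$. The last column below is the classical proportion $p_O$ of invertible matrices in that space; see \cite{Mac} for symmetric matrices in every characteristic.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|}\hline
\text{orbit}&\text{matrices}&p_O\\\hline\hline
O\neq O^*&\text{all, }a\times b&\prod_{i=1}^a(1-Q^{-i})\text{ if }a=b;\ \ 0\text{ otherwise}\\\hline
\K=\F,\ O=\{1\}&\text{symmetric, }a\times a&\prod_{i\le a,\ i\text{ odd}}(1-q^{-i})\\\hline
\K=\F,\ O=\{\eta\}&\text{alternating, }a\times a&\prod_{i\le a,\ i\text{ odd}}(1-q^{-i})\text{ if }2\mid a;\ \ 0\text{ otherwise}\\\hline
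\text{other }O=O^*&\text{Hermitian, }a\times a&\prod_{i=1}^a(1+(-1)^iQ^{-i/2})\\\hline
\end{array}
\]
In the last line $Q$ is a square, and ``Hermitian'' refers to $\F_Q/\F_{\sqrt Q}$. Counting the trivial characters in $r(\Phi)$ shows that the product of the cardinalities of these spaces is $q^{o_r(\Phi)}$.

\begin{theorem}[Period formula]\label{thm-per}
For every parameter $\Phi$ of size $n$,
\[
\Per(\Phi)=q^{\mu_n}\prod_{\{O,O^*\}}p_O .
\]
\end{theorem}

\begin{proof}
View $Z$ and $\check Z$ as linear forms on the Hilbert space $V_\pi\otimes\Sc(V_n)$. Since $L_{v_0}(v_0)=1$, we have $\|L_{v_0}\|^2=\iota_{n-1}$. By invariance, $\|Z\|^2=(q^{\mu_n}-1)\iota_{n-1}=\iota_n$. The form $\check Z$ is the form $Z$ of the representation $g\mapsto\pi({}^tg^{-1})$, with Whittaker vector $\pi(w_n)v_0$ for $\psi_\K^{-1}$, composed with the unitary Fourier transform. So $\|\check Z\|^2=\iota_n$ as well.

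On the other hand, separating $\delta_0$ from the other indicator functions gives
\[
\|\check Z\|^2=(q^{\mu_n}-1)\|y\|^2+q^{-\mu_n}\iota_n\Per(\Phi).
\]
The terms in \eqref{coef} are mutually orthogonal. Compute $\|y\|^2$ by \eqref{fourier}, \eqref{coef} and Lemma \ref{lem-norm}, taking the absolute values of the gamma factors from Theorems \ref{thm-As} and \ref{thm-BF}. With $p(\Psi)=q^{-\mu_{|\Psi|}}\Per(\Psi)$, the result is
\begin{equation}\label{rec}
\sum_{\Psi\subseteq\Phi}p(\Psi)\,q^{-o_r(\Phi-\Psi)}\,\frac{\zeta(\Phi)}{\zeta(\Psi)\zeta(\Phi-\Psi)}=1 .
\end{equation}
These identities determine $p$ by induction on the size. It remains to check that $\prod p_O$ satisfies them. With this choice the left side factors over the pairs $\{O,O^*\}$, so we may consider one pair.

Put $\zeta_a=\prod_{i=1}^a(1-Q^{-i})$. The space $\F_Q^a$ has $Q^{k(a-k)}\zeta_a/(\zeta_k\zeta_{a-k})$ subspaces of codimension $k$.

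Let $O=O^*$. Write $\mathcal M_a$ for the space in the table and $p_a$ for its proportion of invertible elements. Then $|\mathcal M_a|=|\mathcal M_k||\mathcal M_{a-k}|Q^{k(a-k)}$. A form of rank $k$ is given by its radical and a non-degenerate form on the quotient. So the proportion of elements of rank $k$ is
\[
\frac{p_k}{|\mathcal M_{a-k}|}\cdot\frac{\zeta_a}{\zeta_k\zeta_{a-k}} .
\]
This is the term of \eqref{rec} with $\Psi=kO$.

Let $O\ne O^*$. An $a\times b$ matrix of rank $k$ is given by its left kernel, its right kernel and a perfect pairing of the quotients. The proportion of such matrices is
\[
\zeta_k\,Q^{-(a-k)(b-k)}\,\frac{\zeta_a}{\zeta_k\zeta_{a-k}}\cdot\frac{\zeta_b}{\zeta_k\zeta_{b-k}} .
\]
This is the term with $\Psi=kO+kO^*$, and all other terms are zero. In both cases the proportions add up to $1$.
\end{proof}

\subsection{Period vectors and the functional equation}
A non-zero $H_n$-fixed vector is a \emph{Flicker--Rallis vector} if $\K=\E$, and a \emph{Friedberg--Jacquet vector} if $\K=\F$. We allow both parities of $n$. For $\K=\F$ and $n$ even, a \emph{Jacquet--Shalika vector} is a non-zero vector of $\e V_\pi$ fixed by all $[g,g]$.

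\begin{theorem}[Period vectors]\label{thm-vec}
For a generic representation $\pi=\pi_\Phi$, the following are equivalent:
\begin{enumerate}
\item $\pi$ has a non-zero $H_n$-fixed vector.
\item $\Per(\Phi)\ne0$.
\item $\Phi$ is distinguished.
\end{enumerate}
If $\K=\F$ and $n$ is even, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\pi$ has a Jacquet--Shalika vector.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm-per} shows that (2) and (3) are equivalent, and (2) implies (1) by \eqref{period}.

We prove that (1) implies (3) by induction on $n$. We do so for every irreducible $\pi$, with $\Phi$ the parameter of its cuspidal support. Let $v\ne0$ be fixed by $H_n$. By \eqref{fourier}, $\mathsf E_jv\neq0$ for some $j<n$. If $j=0$, then $\pi$ is generic and $(v,v_0)\ne0$, so (2) holds and hence (3). If $j>0$, then $\mathsf R_jv$ is non-zero and fixed by $H_j\times H_{n-j}$. So some irreducible constituent $\pi_1\boxtimes\pi_2$ of $V_\pi^{R_j}$ has a non-zero vector fixed by that group. By induction $\Phi$ is a sum of two distinguished parameters, and is therefore distinguished.

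By \eqref{shalika}, (2) implies that $\sum_g\pi([g,g])\xi\ne0$, which gives (4). If $v$ is a Jacquet--Shalika vector, then $\sum_{a\in G_m}\pi([a,1])v$ is fixed by $H_n$. Its image under $\e$ is $v$ by \eqref{orth}, so (1) holds.
\end{proof}

\begin{remark}
Triviality of the central character on $\F^\times$ is listed among the equivalent conditions in \cite[Theorem 6.1]{Jo}. It is necessary but not sufficient. For example, a cuspidal representation of $\GL_4(\F_2)$ attached to a character of order $15$ has trivial central character, while its parameter is not distinguished.
\end{remark}

\begin{corollary}[Functional equation]\label{cor-FE}
Let $\pi=\pi_\Phi$ be generic and $r\in\{\As,\BF,\wedge^2\}$.
\begin{enumerate}
\item $\check Z$ is a multiple of $Z$ on $V_\pi\otimes\Sc_*$ if and only if $\Phi$ contains no distinguished parameter $\Psi\neq\emptyset,\Phi$ (of even size, if $r=\wedge^2$).
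\item $\check Z$ is a multiple of $Z$ on $V_\pi\otimes\Sc$ if and only if $o_r(\Phi)=0$, that is, if and only if $|\gamma(\pi,r,\psi)|=1$.
\end{enumerate}
In both cases the multiple is $\gamma(\pi,r,\psi)$.
\end{corollary}

\begin{proof}
The multiple is found by evaluating at $(\B_\pi,\phi^\circ)$. By Lemma \ref{lem-norm} and Theorem \ref{thm-vec}, $\mathsf P_jv_\Psi\ne0$ exactly when $\Psi$ is distinguished. So the condition in (1) is sufficient, by \eqref{yexp}.

Conversely, suppose that $\check Z=\gamma Z$ on $V_\pi\otimes\Sc_*$. By \eqref{yexp}, $y=\iota_{n-1}(\bar\gamma\,\mathsf Pv_0+\mathsf Pv)$, where $v$ is a linear combination of the $v_\Psi$. The hypothesis says that $L_v=0$, or that $L_v\circ\e=0$ if $r=\wedge^2$. In the latter case $v$ is admissible, so $L_v(v)=\nu L_v(\e v)$ by \eqref{exchange}. In all cases $\iota_{n-1}\|\mathsf Pv\|^2=L_v(v)=0$, and $y$ is a multiple of $\mathsf Pv_0$. For $0<j<n$ the group $P_n$ does not meet $Q_jw^{(j)}N$, so $\mathsf E_jy=0$. The terms of \eqref{coef} are orthogonal and the gamma factors are non-zero. Hence every $\mathsf P_jv_\Psi$ occurring there vanishes, which proves (1).

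Next, $o_r(\Phi)>0$ if and only if $\Phi$ contains a non-empty distinguished parameter (of even size, if $r=\wedge^2$). Indeed, the minimal such parameters are $O+O^*$ with $O\ne O^*$, and the orbits $O=O^*$. The only exceptions occur when $\K=\F$: the orbit $\{\eta\}$ must be taken twice, and so must $\{1\}$ if $r=\wedge^2$. These are exactly the ways in which a trivial character arises in $r(\Phi)$.

If $r=\wedge^2$ and $n$ is odd, (2) is now the same statement as (1). Otherwise (2) requires in addition that $\check Z(\,\cdot\,,\delta_0)=0$. By \eqref{shalika}, \eqref{period} and Theorem \ref{thm-vec}, this holds exactly when $\Phi$ itself is not distinguished.
\end{proof}

The parameter of a cuspidal representation is a single orbit, so the condition in (1) always holds for it. This recovers the functional equations of \cite{Chai,Jo,YZ20}.

\end{document}
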